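\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\polylog}{polylog}
\newcommand{\orany}{\mathsf{OR}}
\newcommand{\ortwo}{\mathsf{OR}_2}
\newcommand{\sumany}{\mathsf{SUM}}
\newcommand{\orrank}{\mathsf{rk}_\lor}
\newcommand{\frrank}{\mathsf{rk}_\lor^*}
\newcommand{\compl}{\overline}

\title{Random thresholds, direct counting, and rectifier networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean matrix can be stored as the reachability relation between the
sources and sinks of a directed acyclic graph, called a rectifier network.
The complexity of the matrix is the least number of edges needed.
Chistikov, Iv\'an, Lubiw, and Shallit proved three theorems about this
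measure. We reprove each at full strength, by a self-contained argument of a
few short paragraphs.

First, the exact lower bound for fractional coverings of the full triangular
matrix follows from a single charging rule. Second, the depth-$2$ upper bound
$n^{\log(9/4)}\polylog(n)$ for the Kneser-Sierpi\'nski matrix follows from
one random experiment and the identity $9/4=1+\frac14+1$. The proof needs no
block decomposition, covering lemma, entropy estimate, or optimization.
Third, the direct product theorem for Kronecker products needs no duality,
because the edges of the network already form the required fractional
covering.
\end{abstract}

\section{Introduction}

\emph{Rectifier networks} describe computation with OR gates alone. Such a
network has an input for each column of a Boolean matrix $M$ and an output for
each row, and its directed paths mark the positions of the $1$s. We write
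$\orany(M)$ for the least number of edges in a network for $M$, and
$\ortwo(M)$ for the same minimum in depth~$2$. The monograph of Jukna and
Sergeev~\cite{js13} surveys both measures.

In depth~$2$, designing a network amounts to covering the $1$s of $M$ by
rectangles. Chistikov, Iv\'an, Lubiw, and Shallit~\cite{cils} applied the
general theory of set cover to this problem, namely linear programming duality
and the analysis of the greedy algorithm. They obtained three theorems, two of
which address open problems from~\cite{js13}. Their paper does not single out
one as the main theorem, so we give simpler proofs of all three.

\subsubsection*{Our results}

First, every fractional covering of the full triangular matrix $T_n$ costs at
least $n(\lfloor\log n\rfloor+2)-2^{\lfloor\log n\rfloor+1}$
(Theorem~\ref{th:tri}). We keep the weights that \cite{cils} places on the
entries. The difficult step there is to show that no rectangle is overloaded,
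which is done by analyzing a minimal counterexample through an auxiliary claim
and five chosen indices. We replace this analysis with an explicit injection.

Second, the Kneser-Sierpi\'nski matrix satisfies
$\ortwo(D_n)=O(n^{\log(9/4)}\log^2 n)$ (Theorem~\ref{th:ks}). This is the
largest simplification. The proof in~\cite{cils} cuts $D_n$ into blocks,
applies the greedy covering lemma to each block, converts the resulting
multinomial coefficients into entropies, and maximizes over the block
parameters. We use none of these four steps. Every subset of the ground set
draws one random number, which fixes the size of its rectangle, and the
expected cost is a sum that factors over the coordinates.

Finally, $\orany(K\otimes M)\ge\frrank(K)\cdot\orany(M)$
(Theorem~\ref{th:prod}). The proof in~\cite{cils} obtains weights from strong
duality, transfers them to the edges, and counts them in two ways. We keep its
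rectangles and subnetworks and read off a fractional covering directly.

\section{Discussion and related work}

The \textbf{depth-$2$ complexity of triangular matrices} was found by
Krichevskii in 1965; see~\cite{cils} for the history. The fractional
statement, and the idea of weighting the diagonals at distances
$1,2,4,\ldots$, are due to~\cite{cils}. Our charging rule adapts a folklore
observation: a positive integer has at most one smaller positive partner with
which it sums to a power of two.

For the \textbf{disjointness matrix}, we follow~\cite{cils} in using sets that
separate two disjoint sets and share the remaining elements evenly. That paper
also remarks that random choice can replace greedy choice. Randomly sampled
separating sets are used by Fomin et~al.~\cite{flps}, by Nederlof and
W\k{e}grzycki~\cite{nw}, and by D\"urr et~al.~\cite{dklw}. These constructions
first fix the sizes of the two sets and then tune the sampling to those sizes.
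What shortens our proof is that one threshold rule serves all sizes at once.
Repairing the entries missed by a random choice is the standard alteration
method~\cite{as}.

The \textbf{optimal exponent} of $\ortwo(D_n)$ is now known to be
$\frac12\log 5\approx1.161$, slightly below $\log(9/4)\approx1.170$. The lower
bound is in~\cite[Lemma~4.2]{js13}. Ye~\cite[Sections~1.2--1.3]{ye} credits
the exact value to Alman and Li~\cite[Appendix~C]{al}, and gives a general
information-theoretic characterization of coverings of Kronecker powers. In the
Appendix we show that our experiment, with different thresholds, also reaches
this exponent by elementary counting. We claim no priority for that bound and
have not compared our derivation of it with the one in~\cite{al}. The main
text does not depend on it.

\textbf{Direct product inequalities} involving fractional coverings go back,
for the Boolean rank, to Karchmer, Kushilevitz, and Nisan~\cite{kkn}; see also
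Watts~\cite{watts}. Our proof of Theorem~\ref{th:prod} is the primal form of
the count in~\cite{cils}, and the gain there is only the removal of duality
and of the weighted summation.

\section{Networks and coverings}

Logarithms are to base~$2$, and $[k]=\{1,\ldots,k\}$.

\subsubsection*{Networks}

A \emph{rectifier network} for a Boolean matrix $A$ is a directed acyclic
graph with a designated source (\emph{input}) for each column and a designated
sink (\emph{output}) for each row. Output $i$ must be reachable from input $j$
exactly when $A_{ij}=1$. The least number of edges in such a graph is
$\orany(A)$. Allowing at most one path for each pair $(i,j)$ gives the measure
$\sumany(A)$. Requiring all input-output paths to have two edges gives
$\ortwo(A)$.

\subsubsection*{Coverings}

A \emph{rectangle} of $A$ is a pair $(R,C)$ of a set of rows and a set of
columns such that $A$ equals $1$ throughout $R\times C$. Its \emph{cost} is
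$|R|+|C|$. A \emph{covering} is a family of rectangles that together contain
every $1$-entry. A middle vertex of a depth-$2$ network, with its
out-neighbors and in-neighbors, is the same thing as a rectangle. Hence
$\ortwo(A)$ is the least total cost of a covering. The least number of
rectangles in a covering is the \emph{Boolean rank} $\orrank(A)$.

A \emph{fractional covering} gives each rectangle $\rho=(R,C)$ a multiplicity
$\lambda_\rho\ge0$ so that the rectangles containing any given $1$-entry have
total multiplicity at least~$1$. Its \emph{cost} is
$\sum_\rho\lambda_\rho(|R|+|C|)$ and its \emph{size} is
$\sum_\rho\lambda_\rho$. The least size is the \emph{fractional rank}
$\frrank(A)$. Requiring $\lambda_\rho\le1$, as in~\cite{cils}, changes neither
minimum, since larger multiplicities can be lowered to~$1$.

\section{Lower bound for triangular matrices}

The \emph{full triangular matrix} $T_n$ has rows and columns $0,\ldots,n-1$,
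and its entry $(i,j)$ is $1$ exactly when $i<j$. Put $L=\lfloor\log n\rfloor$
and $s(n)=n(L+2)-2^{L+1}$.

\begin{theorem}\label{th:tri}
Every fractional covering of $T_n$ costs at least $s(n)$.
\end{theorem}

\begin{proof}
Call an entry $(i,j)$ \emph{dyadic} if $j-i\in\{1,2,4,\ldots\}$. Give it
weight $2$ if $j-i=1$ and weight $1$ otherwise. Entries that are not dyadic
get weight~$0$. The total weight is
\[
(n-1)+\sum_{q=0}^{L}(n-2^q)=s(n).
\]
A fractional covering counts every weight at least once. So it suffices to
show that a nonempty rectangle $(R,C)$ contains weight at most $|R|+|C|$.

Let $r=\max R$ and $t=r+\frac13$, so that $R$ lies to the left of $t$ and $C$
to the right. Charge each dyadic $(i,j)\in R\times C$ to whichever of $i,j$ is
farther from $t$; there are no ties. If an index at distance $d$ from $t$ is
charged, then $d<j-i<2d$. At most one power of two lies in this range, so no
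index is charged twice. The index $r$, being the integer nearest to $t$, is
never charged. Thus the rectangle has at most $|R|+|C|-1$ dyadic entries, and
only $(r,r+1)$ can have weight~$2$.
\end{proof}

\begin{corollary}
$\ortwo(T_n)=s(n)$.
\end{corollary}

\begin{proof}
The upper bound is the usual divide-and-conquer covering. Take a binary tree
with leaves $0,\ldots,n-1$ in order, $2(n-2^L)$ of them at depth $L+1$ and the
rest at depth~$L$. Each internal node gives the rectangle formed by its left
leaves and its right leaves. These rectangles cover $T_n$, and their total cost
is the sum of the leaf depths, $nL+2(n-2^L)=s(n)$.
\end{proof}

\section{Upper bound for disjointness matrices}

Let $n=2^k$. The \emph{Kneser-Sierpi\'nski}, or \emph{disjointness}, matrix
$D_n$ has its rows and columns indexed by the subsets of $[k]$. Its entry
$(X,Y)$ is $1$ exactly when $X\cap Y=\emptyset$, so it has $3^k$ ones.

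\begin{theorem}\label{th:ks}
$\ortwo(D_n)\le\bigl(4(k+1)^2+1\bigr)(9/4)^k=O(n^{\log(9/4)}\log^2 n)$.
\end{theorem}

The idea is as follows. If $X$ and $Y$ leave $m$ elements unused, then about
$2^m$ bipartitions of $[k]$ separate them while adding about $m/2$ elements to
each. So it is enough for a bipartition to serve the sets at distance $d$ from
its parts with probability about $4^{-d}$.

\begin{proof}
Let $c=2(k+1)^2$. For each $S\subseteq[k]$, draw $u_S\in[0,1]$ uniformly and
independently, write $\compl S=[k]\setminus S$, and take the rectangle
\[
R_S=\{X\subseteq S: u_S\le c\,4^{-|S\setminus X|}\},\qquad
C_S=\{Y\subseteq\compl S: u_S\le c\,4^{-|\compl S\setminus Y|}\}.
\]
Cover each $1$-entry missed by these rectangles on its own, at cost~$2$.

Given $X\subseteq S$, each element of $[k]$ lies in $X$, in $S\setminus X$, or
in $\compl S$. Therefore
\[
\mathbb E\sum_S|R_S|\;\le\;c\sum_{X\subseteq S\subseteq[k]}4^{-|S\setminus X|}
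\;=\;c\,\bigl(1+\tfrac14+1\bigr)^k\;=\;c\,(9/4)^k,
\]
and the same bound holds for the sets $C_S$.

Now fix disjoint $X,Y$ and let $m=k-|X|-|Y|$. Adding $\lfloor m/2\rfloor$ of
the $m$ unused elements to $X$ produces
$\binom m{\lfloor m/2\rfloor}\ge2^m/(k+1)$ different sets $S$. For each of
them, $|S\setminus X|$ and $|\compl S\setminus Y|$ are at most $(m+1)/2$, so
its rectangle contains $(X,Y)$ whenever $u_S\le p:=c\,2^{-m-1}$. This fails
with probability $\max(0,1-p)\le e^{-p}$. By independence, $(X,Y)$ is missed
with probability at most $\exp(-p\,2^m/(k+1))=e^{-k-1}$.

The expected cost of the covering is therefore at most
$2c\,(9/4)^k+2\cdot3^ke^{-k-1}\le(2c+1)(9/4)^k$, and some outcome costs no
more than this.
\end{proof}

\section{Lower bound for products of matrices}

The \emph{Kronecker product} $K\otimes M$ has the entry $K_{ij}M_{i'j'}$ in
row $(i,i')$ and column $(j,j')$.

\begin{theorem}\label{th:prod}
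For all Boolean matrices $K$ and $M$,
$\orany(K\otimes M)\ge\frrank(K)\cdot\orany(M)$. The same holds with $\sumany$
in place of $\orany$.
\end{theorem}

\begin{proof}
Assume $\orany(M)>0$, and let $E$ be the edge set of an optimal network for
$K\otimes M$. For $e\in E$, let $R_e$ consist of the $i$ such that $e$ leads to
some output $(i,\cdot)$, and let $C_e$ consist of the $j$ such that some input
$(j,\cdot)$ leads to~$e$. Joining paths at $e$ shows that $(R_e,C_e)$ is a
rectangle of~$K$.

Suppose $K_{ij}=1$. The edges $e$ with $(i,j)\in R_e\times C_e$ are those on
paths from the inputs $(j,\cdot)$ to the outputs $(i,\cdot)$. They form a
network for $M$, so there are at least $\orany(M)$ of them. Hence letting each
edge contribute multiplicity $1/\orany(M)$ to its rectangle gives a fractional
covering of $K$ of size $|E|/\orany(M)$.

Deleting edges creates no new paths, so the argument also applies to $\sumany$.
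\end{proof}

Lov\'asz~\cite{lovasz} proved that, in a set system whose sets have at most $d$
elements, the covering number is at most $1+\ln d$ times the fractional
covering number. As in~\cite{cils}, this gives the following consequence.

\begin{corollary}
If $K$ is an $m\times n$ matrix and $\mathsf L\in\{\orany,\sumany\}$, then
$\mathsf L(K\otimes M)\ge\orrank(K)\cdot\mathsf L(M)/(1+\ln mn)$.
\end{corollary}

\appendix

\section{Optimality of random thresholds for disjointness matrices}

This appendix goes beyond the theorems of~\cite{cils}. We show that changing
the thresholds in the proof of Theorem~\ref{th:ks} yields the optimal exponent,
matching the bound $\ortwo(D_n)\ge n^{\frac12\log5}/\polylog(n)$
of~\cite[Lemma~4.2]{js13}.

\begin{theorem}\label{th:tight}
For $n=2^k$ with $k\ge1$, $\ortwo(D_n)\le\bigl(2(k+1)^5+1\bigr)\,5^{k/2}$.
\end{theorem}

For nonnegative integers with $x+y+m=k$ and $a+b=m$, write
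\[
N=\binom{k}{x,y,m},\qquad A=\binom{x+a}{a},\qquad B=\binom{y+b}{b}.
\]
Expanding the factorials gives
\begin{equation}\label{eq:id}
\frac NB=\frac{\binom{k}{x,\,a,\,y+b}}{\binom ma},\qquad
\frac NA=\frac{\binom{k}{y,\,b,\,x+a}}{\binom ma},\qquad
\frac N{AB}=\frac{\binom{k}{x+a}}{\binom ma}.
\end{equation}

\begin{lemma}\label{l:split}
For all $x,y,m$ there is a split $m=a+b$ with
$N/\min(A,B)\le(k+1)^2\,5^{k/2}$.
\end{lemma}

\begin{proof}
By symmetry assume $x\ge y$, and put $r=x+y$. If $m\ge r$, take
$a=\lfloor m/2\rfloor$. Then $\binom ma\ge2^{k/2}/(k+1)$, and trinomial
coefficients are at most $3^k$. So~\eqref{eq:id} bounds both $N/A$ and $N/B$ by
$(k+1)(9/2)^{k/2}$, which suffices.

Now let $m<r$, and take the least $a$ for which $A\ge B$. Since $a\ge b$
implies $A\ge B$, we have $a\le\lceil m/2\rceil$. Moreover $A\le k^2B$. This is
clear if $a=0$. Otherwise, lowering $a$ by one reverses the inequality $A\ge B$
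and changes each side by a factor of at most~$k$.

We claim that $a\ge ym/r$. If not, then $xa<yb$, and also $a<y$ and $a<b$. The
expression $(y-i)(b-i)-(x-i)(a-i)$ is affine in $i$ and positive at $i=0$ and
$i=a$, so it is positive in between. Hence
$\binom xj\binom aj\le\binom yj\binom bj$ for every $j$, strictly for $j=1$.
Summing over $j$ by Vandermonde's identity gives $A<B$, a contradiction.

A uniformly random $y$-subset of $[r]$ has on average $ym/r\le a$ elements in
$[m]$. By Markov's inequality, it has at most $a$ elements there with
probability at least $1/(a+1)$. Since $a\le\lceil m/2\rceil$, it follows that
\[
\binom ry\le(a+1)\sum_{j\le a}\binom mj\binom{r-m}{y-j}
\le(k+1)\binom ma2^{r-m}.
\]
Using $N=\binom km\binom ry$ and the last identity in~\eqref{eq:id}, we obtain
\[
\frac{N^2}{AB}\le\binom km\binom ry\frac{2^k}{\binom ma}
\le(k+1)\binom km4^{r}\le(k+1)\,5^k.
\]
Thus $(N/B)^2\le k^2N^2/(AB)\le k^2(k+1)5^k$, and $B=\min(A,B)$.
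\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tight}]
Let $w(x,a)=(k+1)^3\,5^{k/2}\big/\binom{k}{x,\,a,\,k-x-a}$. Draw the numbers
$u_S$ as before and take
\[
R_S=\{X\subseteq S:u_S\le w(|X|,|S\setminus X|)\},\qquad
C_S=\{Y\subseteq\compl S:u_S\le w(|Y|,|\compl S\setminus Y|)\}.
\]
The denominator of $w(x,a)$ counts the pairs $X\subseteq S$ with $|X|=x$ and
$|S\setminus X|=a$. There are at most $(k+1)^2$ pairs $(x,a)$, so these
rectangles have expected total cost at most $2(k+1)^5\,5^{k/2}$.

Fix disjoint $X,Y$ of sizes $x,y$, and split $m=k-x-y$ as in
Lemma~\ref{l:split}. Each of the $\binom ma$ sets $S$ obtained by adding $a$
unused elements to $X$ covers $(X,Y)$ whenever
$u_S\le p:=\min(w(x,a),w(y,b))$. By~\eqref{eq:id} and the lemma,
\[
p\binom ma=(k+1)^3\,5^{k/2}\,\frac{\min(A,B)}{N}\ge k+1.
\]
So $(X,Y)$ is missed with probability at most $e^{-k-1}$. Covering the missed
entries one by one adds at most $2\cdot3^ke^{-k-1}\le5^{k/2}$ to the expected
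cost.
\end{proof}

\end{document}
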